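\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hmargin=35mm, vmargin=30mm]{geometry}
\usepackage{xspace}
\usepackage[colorlinks]{hyperref}

\title{Compact generation of alternating full groups via a Steinberg relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\tdlc}{t.d.l.c.\@\xspace}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\PHomeo}{\mathrm{PHomeo}}
\newcommand{\rist}{\mathrm{rist}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ran}{\mathrm{ran}}
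\newcommand{\Full}{\mathrm{F}}
\newcommand{\Al}{\mathrm{A}}
\newcommand{\Der}{\mathrm{D}}
\newcommand{\inv}{^{-1}}
\newcommand{\defbold}{\textbf}
\newcommand{\grp}[1]{\langle #1 \rangle}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Garrido and Reid on compact generation of alternating full groups. One global choice of coordinates makes the $3$-cycles behave like elementary matrices, and the theorem then follows from a single commutator relation. The proof exhibits a compact generating set for the alternating full group itself, rather than for its closure, and includes Nekrashevych's finite generation theorem for groupoids of germs. We also give direct proofs of the two principal consequences for totally disconnected locally compact (\tdlc) groups: the characterisation of compact generation by expansivity and, in the non-discrete case, the openness and simplicity of the derived group.
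\end{abstract}

\maketitle

\tableofcontents

\addtocontents{toc}{\protect\setcounter{tocdepth}{1}}

\section{Introduction}

\subsection{Background and motivation}

\begin{defn}\label{defn:full}
Fix a compact zero-dimensional Hausdorff space $X$. For $G \le \Homeo(X)$, the \defbold{piecewise full group} $\Full(G)$ consists of the homeomorphisms of $X$ that agree near each point with some element of $G$. A \defbold{$3$-cycle} is a homeomorphism of order $3$ that cyclically permutes three disjoint clopen sets and fixes all other points. The \defbold{alternating full group} $\Al(G)$ is the group generated by the $3$-cycles in $\Full(G)$.
\end{defn}

The first finite generation theorem for such groups is due to Matui \cite[Theorem~5.4]{Matui}: for a minimal homeomorphism of the Cantor space, the derived subgroup of the full group is finitely generated exactly when the system is a subshift. After work of Chornyi--Juschenko--Nekrashevych \cite{CJN} on actions of free abelian groups, Nekrashevych \cite{Nekra} defined the alternating full group of an \'etale groupoid. He proved that it is finitely generated whenever the groupoid is expansive and all orbits have at least five points.

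Garrido and Reid \cite{GR} carried this theory over to non-discrete groups, for which the model is Neretin's group of almost automorphisms of a tree. Their central result is a compact generation theorem, stated for topological inverse monoids of partial homeomorphisms. From it they obtain a large supply of non-discrete, compactly generated, simple \tdlc groups. Their proof adapts Nekrashevych's, and they ask for a short direct proof of its group-theoretic form \cite[Problem~2]{GR}. The purpose of this article is to give a simple proof of both forms.

\subsection{Overall strategy}

The proof in \cite{Nekra} and \cite{GR} is local. One chooses a fine partition of $X$ and rebuilds the generating set to fit it. An induction on word length then produces small copies of $\Alt(5)$, while tracking which parts of the partition each copy occupies. Finally these copies, which may overlap, are combined and reassembled.

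Our model is instead the proof that the elementary group $E_n(R)$, $n \ge 3$, of a finitely generated ring is finitely generated. By the Steinberg relations (see \cite[\S5]{Milnor})
\[
x_{ij}(a+b) = x_{ij}(a)x_{ij}(b), \qquad x_{ij}(ab) = [x_{il}(a),x_{lj}(b)],
\]
the $a \in R$ for which every $x_{ij}(a)$ lies in a given subgroup are closed under differences and products. To imitate this, we cut $X$ once and for all into five copies of a clopen set $Y$ and finitely many copies of subsets of $Y$. Partial homeomorphisms of $Y$ take the place of ring elements, joins take the place of sums, and certain $3$-cycles $c_{ijk}(a)$ take the place of elementary matrices. Both relations have analogues, and no further bookkeeping is needed.

The commutator calculation itself is an explicit special case of Nekrashevych's lemma on gluing multisections \cite[Proposition~3.5]{Nekra}, and the coordinates are found by the greedy argument familiar from marker lemmas in symbolic dynamics. The contribution here is to combine the two so that the rest of the earlier proof can be omitted.

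\subsection{Main results}

The terms in the first theorem are recalled in Definitions~\ref{defn:BIM}, \ref{defn:cycle} and~\ref{defn:topBIM}.

\begin{thm}[{Compare \cite[Theorem~1.5]{GR}}]\label{thm:main}
Let $M$ be a compactly generated topological Boolean inverse monoid on $X$, all of whose orbits have at least five points. Then $\Al(M)$ is generated by a compact set of $3$-cycles. Consequently its closure $\ol{\Al(M)}$ in the group of units $M^\times$ is compactly generated.
\end{thm}

\begin{rmk}
For the closure, generation is meant abstractly when $M^\times$ is locally compact, and topologically otherwise. This covers what is proved in \cite{GR}, where the argument makes use of compact identity neighbourhoods in $M^\times$ and ends with a compact set $K \subseteq \ol{\Al(M)}$ such that $\Al(M) \le \grp{K}$. Our assertion about $\Al(M)$ itself is stronger, and concerns abstract generation in all cases.
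\end{rmk}

If a \tdlc group $G$ acts faithfully and locally decomposably on $X$ (Definition~\ref{defn:locdec}), then $\Full(G)$ is a \tdlc group with $G$ as an open subgroup. An action is \defbold{expansive} if the translates of the parts of some clopen partition separate points.

\begin{cor}[{Compare \cite[Corollary~1.6]{GR}}]\label{cor:groups}
For a minimal, locally decomposable \tdlc group $G \le \Homeo(X)$, the following conditions are equivalent:
\begin{enumerate}[(i)]
\item some compactly generated open subgroup $H \le G$ acts expansively and satisfies $\Full(H) = \Full(G)$;
\item the closure of $\Al(G)$ in $\Full(G)$ is compactly generated.
\end{enumerate}
\end{cor}

Our proof of the corollary uses partial homeomorphisms as notation, but puts no topology on them and needs no theory of groupoids or semigroups. In this sense it solves the problem mentioned above.

An action is \defbold{fully compressible} if every proper clopen set can be moved into every non-empty clopen set. We write $\Der(G)$ for the derived subgroup of $G$.

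\begin{thm}[{Compare \cite[Theorem~1.7]{GR}}]\label{thm:open}
Let $G$ satisfy the equivalent conditions of Corollary~\ref{cor:groups}, and suppose that $G$ is not discrete. Then $\Al(G)$ is fully compressible, abstractly simple and equal to $\Der(\Full(G))$, and it is an open subgroup of countable index in $\Full(G)$.
\end{thm}

Non-discreteness is also assumed where this result is proved in \cite[Section~5]{GR}. It cannot be dropped, since a minimal $\mathbb{Z}$-subshift has an invariant probability measure. The proof in \cite{GR} relies on the structure theory of robustly monolithic groups \cite{CRWes} and on the article \cite{GR2}; we extract the few arguments that are needed and give them in full.

\subsection{Structure of the article}

Section~\ref{sec:generators} contains the main argument, which involves no group topology. Theorem~\ref{thm:main} and Corollary~\ref{cor:groups} are deduced in Section~\ref{sec:compact}, and Theorem~\ref{thm:open} is proved in Section~\ref{sec:open}. We close with two questions in Section~\ref{sec:questions}. Beyond elementary facts about alternating and topological groups, the only result we assume is Van Dantzig's theorem that the compact open subgroups of a \tdlc group form a base of identity neighbourhoods.

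\section{Generators for alternating full groups}\label{sec:generators}

\subsection{Partial homeomorphisms and cycles}

Maps act on the left, $[g,h] = ghg\inv h\inv$, and partitions of clopen sets are finite with clopen parts. Let $\PHomeo_c(X)$ be the set of homeomorphisms between clopen subsets of $X$, composed wherever composition is defined. Write $f^*$ for the inverse of $f$ and $1_D$ for the identity map of $D$, with $1 = 1_X$.

We call $f$ the \defbold{join} $f_1 \vee \dots \vee f_r$ if the $f_i$ are restrictions of $f$ whose domains cover $\dom(f)$. The join is \defbold{disjoint} if these domains are pairwise disjoint. Composition and inversion distribute over joins.

\begin{defn}\label{defn:BIM}
A \defbold{Boolean inverse monoid} on $X$ is a subset $M \subseteq \PHomeo_c(X)$ that contains $1_D$ for every clopen $D$ and is closed under composition, inversion and joins. Its group of units is $M^\times = M \cap \Homeo(X)$, and the \defbold{orbit} of $x$ is $\{fx \mid f \in M,\ x \in \dom(f)\}$. A subset $S$ \defbold{generates} $M$ if every element of $M$ is a join of products of elements of $S \cup S^* \cup \{1\}$.
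\end{defn}

\begin{defn}\label{defn:cycle}
Let $f_1,\dots,f_k \in M$ have pairwise disjoint ranges. The \defbold{cycle} $(f_1\ \cdots\ f_k) \in M^\times$ acts by
\[
f_1x \mapsto f_2x \mapsto \dots \mapsto f_kx \mapsto f_1x \qquad \text{for } x \in \dom(f_1) \cap \dots \cap \dom(f_k),
\]
and fixes all other points. If the $f_i$ have the same domain, they form a \defbold{$k$-frame}, whose \defbold{support} is the union of their ranges. The group $\Al(M)$ is generated by the cycles $(f_1\ f_2\ f_3)$ of $3$-frames.
\end{defn}

Frames are another way of writing the multisections of \cite{Nekra,GR}, and the non-trivial cycles $(f_1\ f_2\ f_3)$ are exactly the $3$-cycles in $M^\times$. In particular $\Al(M)$ is normal in $M^\times$. The following rules are immediate.
\begin{enumerate}[(C1)]
\item If $f_1x,\dots,f_kx$ are distinct points, then the restrictions of the $f_i$ to a small enough clopen neighbourhood of $x$ form a frame.
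\item A $k$-frame gives a homomorphism $\Sym(k) \to M^\times$, in which $\pi$ sends $f_ix$ to $f_{\pi(i)}x$.
\item The cycle of a frame with domain $D$ is the product of the cycles of its restrictions to the parts of any partition of $D$. It is unchanged if every $f_i$ is replaced by $f_ie$, where $e \in M$ and $D \subseteq \ran(e)$.
\end{enumerate}

For the rest of this section, $M$ is a Boolean inverse monoid all of whose orbits have at least five points.

\subsection{Coordinates}

\begin{lem}\label{lem:coordinates}
There are a clopen set $Y$ and elements $e_1 = 1_Y, e_2,\dots,e_n$ of $M$, with $n \ge 5$, such that the ranges $X_i = \ran(e_i)$ partition $X$, and $\dom(e_i) \subseteq Y$ for all $i$, with equality for $i \le 5$.
\end{lem}

\begin{proof}
By (C1) and compactness, $X$ is covered by the domains of finitely many $5$-frames, each having an identity map as its first entry. Go through these frames in order, restricting each to the clopen set of points whose five images avoid the supports of the previously restricted frames. The restricted frames have disjoint supports, hence disjoint domains, so their entrywise join is a $5$-frame $e_1 = 1_Y, e_2,\dots,e_5$.

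Each $x \in X$ lies in the domain of one of the original frames. Either $x$ was kept, so $x \in Y$, or one of its five images lies in $X_1 \cup \dots \cup X_5$. In both cases the orbit of $x$ meets $Y$. Hence $X$ is covered by ranges of elements of $M$ with domain in $Y$. By compactness, the complement of $X_1 \cup \dots \cup X_5$ is a finite disjoint union of such ranges, and these provide $e_6,\dots,e_n$.
\end{proof}

Fix such coordinates, and let $N$ be the set of elements of $M$ with domain and range contained in $Y$. Call $(i,j,k)$ \defbold{admissible} if $i,j,k \in \{1,\dots,n\}$ are distinct and $j,k \le 5$. For such a triple and $a \in N$, put
\[
c_{ijk}(a) = (e_ia\ \ e_j\ \ e_k).
\]

\subsection{The Steinberg relations}

\begin{lem}\label{lem:steinberg}
Let $(i,j,k)$ be admissible and let $a,b \in N$.
\begin{enumerate}[(i)]
\item If $a \vee b$ is a disjoint join, then $c_{ijk}(a \vee b) = c_{ijk}(a)c_{ijk}(b)$.
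\item Choose distinct $l,m \in \{1,\dots,5\} \setminus \{i,j,k\}$, and put $\alpha = c_{ilm}(a)$ and $\beta = c_{ljk}(b)$. Then
\[
c_{ijk}(ab) = (\alpha\beta)\,[\beta,\alpha]\,(\alpha\beta)\inv.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is an instance of (C3). For (ii), note that the non-trivial orbits of $\alpha$ and of $\beta$ are, respectively, the triples
\[
\{e_iaz,\ e_lz,\ e_mz\} \quad (z \in \dom(e_ia)), \qquad \{e_lby,\ e_jy,\ e_ky\} \quad (y \in \dom(b)).
\]
As the five indices are distinct, two such triples meet only when $z = by$, and then in a single point. Their union is the $\grp{\alpha,\beta}$-invariant set
\[
\{e_iaby,\ e_lby,\ e_mby,\ e_jy,\ e_ky\} \qquad (y \in \dom(e_iab)).
\]
Label its points $i,l,m,j,k$. On this set $\alpha = (i\ l\ m)$ and $\beta = (l\ j\ k)$. Thus $[\beta,\alpha] = (l\ j\ m)$, whose conjugate by $\alpha\beta$ is $(i\ j\ k)$, in agreement with $c_{ijk}(ab)$. On every other $\grp{\alpha,\beta}$-orbit one of $\alpha,\beta$ is trivial, and both sides of the equation act trivially.
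\end{proof}

\begin{thm}\label{thm:generators}
Let $S$ generate $M$, with $1 \in S = S^*$, and put
\[
T = \{e_p^*se_q \mid s \in S,\ 1 \le p,q \le n\} \subseteq N.
\]
Then $\Al(M)$ is generated by $K = \{c_{ijk}(t) \mid t \in T,\ (i,j,k) \text{ admissible}\}$.
\end{thm}

\begin{proof}
Say that $a \in N$ is \emph{good} if $c_{ijk}(a) \in \grp{K}$ for all admissible triples. By Lemma~\ref{lem:steinberg}, products and disjoint joins of good elements are good. In particular every \emph{word}, by which we mean a non-empty product of elements of $T$, is good.

\emph{Claim 1: Every element of $N$ is a join of words.}

An element $a = e_1^*ae_1$ of $N$ is a join of elements $e_1^*s_1 \cdots s_re_1$ with $s_1,\dots,s_r \in S$. Insert $1 = \bigvee_p e_pe_p^*$ between consecutive letters and distribute.

\emph{Claim 2: Every element of $N$ is good.}

Consider the clopen sets $D \subseteq Y$ for which $1_D$ is good. They include $Y$, as $1_Y \in T$. They are closed under intersection, as $1_{D \cap D'} = 1_D1_{D'}$, and under complement in $Y$, by Lemma~\ref{lem:steinberg}(i). So they are closed under finite unions. By Claim 1 every $1_D$ is a join of words, which must themselves be identity maps. Therefore every $1_D \in N$ is good, and so is every restriction $w1_D$ of a word. By Claim 1 again, each element of $N$ is a disjoint join of restrictions of words, and so is good.

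\emph{Claim 3: The cycle of every $3$-frame $f_1,f_2,f_3$ lies in $\grp{K}$.}

Let $D$ be the domain of the frame. By the first half of (C3), we may assume that $D \subseteq X_p$ and $f_qD \subseteq X_{i_q}$ for some indices $p,i_1,i_2,i_3$. By the second half, applied to $e_p$, we may further assume that $D \subseteq Y$. Then $f_q = e_{i_q}a_q$, where $a_q = e_{i_q}^*f_q \in N$. Choose distinct $j,k \in \{1,\dots,5\} \setminus \{i_1,i_2,i_3\}$. Now $f_1,f_2,f_3,e_j1_D,e_k1_D$ is a $5$-frame, and by Claim 2,
\[
(f_q\ \ e_j\ \ e_k) = c_{i_qjk}(a_q) \in \grp{K} \qquad (q = 1,2,3).
\]
Since the permutations $(q\ 4\ 5)$ for $q = 1,2,3$ generate $\Alt(5)$, it follows from (C2) that $(f_1\ f_2\ f_3) \in \grp{K}$.
\end{proof}

\begin{rmk}
If $S$ is finite, then so is $K$. Applied to the monoid of compact open bisections of an expansive groupoid of germs, this is Nekrashevych's finite generation theorem \cite[Theorem~5.10]{Nekra} for such groupoids.
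\end{rmk}

\section{Compact generation and expansivity}\label{sec:compact}

It remains to see how the generators depend on $t$. Writing $f = e_it$ and $D = \dom(f)$, we have the disjoint join
\begin{equation}\label{eq:cycle}
c_{ijk}(t) = e_jf^* \ \vee\ e_k1_De_j^* \ \vee\ fe_k^* \ \vee\ 1_{X \setminus (\ran(f) \cup e_jD \cup e_kD)}.
\end{equation}

\subsection{Topological Boolean inverse monoids}

\begin{defn}\label{defn:topBIM}
A \defbold{topological Boolean inverse monoid} is a Boolean inverse monoid with a topology in which composition, inversion and the disjoint join of two elements are continuous, and $\dom$ and $\ran$ are locally constant. It is \defbold{compactly generated} if some compact subset generates it in the sense of Definition~\ref{defn:BIM}.
\end{defn}

The definition in \cite{GR} asks that the topology refine the compact-open topology of $\PHomeo_c(X)$. This implies that $\dom$ and $\ran$ are locally constant, which is all we need.

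\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a compact generating set $S$ with $1 \in S = S^*$, and apply Theorem~\ref{thm:generators}. The set $T$ is compact, being a finite union of continuous images of $S$. In \eqref{eq:cycle} the sets $D$ and $\ran(f)$ are locally constant in $t$, so each map $c_{ijk}$ is continuous. Hence the generating set $K$ of $\Al(M)$ is compact, and it generates $\ol{\Al(M)}$ topologically. If $M^\times$ is locally compact, let $W$ be a compact identity neighbourhood in $\ol{\Al(M)}$. Then $\ol{\Al(M)} = \Al(M)W$ is generated by $K \cup W$.
\end{proof}

\subsection{Locally decomposable groups}

For a group $H \le \Homeo(X)$ and a clopen set $V$, let $\rist_H(V)$ be the subgroup of $H$ fixing every point outside $V$. For a partition $\mc{P}$ of $X$, put $H^{\mc{P}} = \prod_{P \in \mc{P}} \rist_H(P)$.

\begin{defn}\label{defn:locdec}
A topological group $G \le \Homeo(X)$ is \defbold{locally decomposable} if $G^{\mc{P}}$ is open and has the product topology for every partition $\mc{P}$ of $X$.
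\end{defn}

From now on $G$ is a locally decomposable \tdlc group, $F = \Full(G)$ and $A = \Al(G)$. We take $M$ to be the set of elements of $\PHomeo_c(X)$ that locally agree with elements of $G$, with no topology. Thus $M^\times = F$ and $\Al(M) = A$. If $U$ is a compact open subgroup of $G$, then so is each $U^{\mc{P}}$.

We recall from \cite[Section~2]{GR} why the topology extends to $F$. Suppose $f \in F$ agrees with $g_P \in G$ on each part $P$ of a partition $\mc{P}$. Given a compact open subgroup $U \le G$, put $W = \bigcap_P g_P\inv Ug_P$. For $w \in \rist_W(P)$ we have $fwf\inv = g_Pwg_P\inv \in U$, so $f\inv Uf$ contains the compact open subgroup $W^{\mc{P}}$. Consequently the compact open subgroups of $G$ form a base of identity neighbourhoods for a group topology on $F$. Stabilisers of clopen sets are open in $F$, so a clopen set has only finitely many images under a compact subset of $F$.

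\begin{defn}
A subset $B \subseteq M$ is \defbold{bounded} by a compact set $C \subseteq G$ and a partition $\mc{P}$ of $X$ if, on each part of $\mc{P}$, each $f \in B$ is either nowhere defined or equal to an element of $C$.
\end{defn}

Finite subsets of $M$ and compact subsets of $G$ are bounded.

\begin{lem}\label{lem:bounded}
Let $B,B' \subseteq M$ be bounded.
\begin{enumerate}[(i)]
\item The sets $B \cup B'$, $B^*$ and $BB'$ are bounded, as is the set of disjoint joins $b \vee b'$ with $b \in B$ and $b' \in B'$. The elements of $B$ have only finitely many domains and ranges.
\item If $B \subseteq F$, then $B$ has compact closure.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $(C,\mc{P})$ bounding both sets. It also bounds the union and the joins. The sets $P$, $cP$ and $c\inv P$, for $c \in C$ and $P \in \mc{P}$, are finite in number and so generate a partition $\mc{Q}$. Then $(C\inv,\mc{Q})$ bounds $B^*$ and $(CC,\mc{Q})$ bounds $BB'$. Domains and ranges of elements of $B$ are unions of parts of $\mc{Q}$. This proves (i).

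For (ii), let $W = U^{\mc{P}}$ for some compact open subgroup $U \le G$. Suppose $f,f' \in B$ agree on each $P \in \mc{P}$ with elements $c_P,c'_P \in C$ such that $c_PW = c'_PW$. Then $f\inv f'$ agrees on $P$ with $c_P\inv c'_P \in W$, whence $f\inv f' \in W$. As $C$ meets only finitely many left cosets of $W$, the same is true of $B$.
\end{proof}

\subsection{Minimal actions}

\begin{lem}\label{lem:minimal}
Suppose that $X$ is infinite and $G$ acts minimally. Then $X$ has no isolated points, and:
\begin{enumerate}[(i)]
\item $\Full(A) = F$;
\item the $A$-translates of any proper non-empty clopen set $V$ separate points.
\end{enumerate}
\end{lem}

\begin{proof}
The isolated points form an invariant open set, which cannot be all of the infinite compact space $X$, and so is empty. Thus every orbit meets every non-empty open set in infinitely many points.

Let $f \in F$ and $x \in X$. If $fx \ne x$, then by (C1) some $3$-cycle in $F$ agrees with $f$ near $x$. If $fx = x$, choose $g \in G$ moving $x$, and apply this to both factors of $f = g\inv(gf)$. This proves (i).

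By (C1) again, a point can be moved into a given non-empty open set by an element of $A$ that fixes a prescribed other point. Given $x \ne y$, first move $x$ into $V$, and then move the image of $y$ out of $V$ while fixing the image of $x$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:groups}]
Both conditions hold if $X$ is finite, so assume it is infinite. Fix a compact open subgroup $U \le G$.

Suppose (i) holds. Let $C = C\inv \ni 1$ be a compact generating set of $H$, let the partition $\mc{P}$ witness expansivity, and put $S = C \cup \{1_P \mid P \in \mc{P}\}$. By compactness of $X$, the finite intersections $D$ of the sets $hP$ ($h \in H$, $P \in \mc{P}$) form a base for its topology. Each such $1_D$ is a product of elements of $S$, since $1_{hP} = h1_Ph\inv$. As $G \le \Full(H)$, every element of $M$ is a join of maps $h1_D$, so $S$ generates $M$. Now $S$ is bounded. By \eqref{eq:cycle} and Lemma~\ref{lem:bounded}, the generating set $K$ of $A$ given by Theorem~\ref{thm:generators} is bounded, and hence has compact closure. So $\ol{A}$ is generated by the compact set $\ol{K} \cup (U \cap \ol{A})$.

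Suppose (ii) holds. Then $A \le \grp{E,U}$ for some finite symmetric set $E \subseteq F$. Choose a partition $\mc{P}$ of $X$, with at least two parts, such that each $f \in E$ agrees on each $P \in \mc{P}$ with some $g_{f,P} \in G$. Let $H$ be generated by $U$ and these finitely many elements. Then $A \le \Full(H)$, so $\Full(H) = F$ by Lemma~\ref{lem:minimal}(i). The Boolean algebra generated by the $H$-translates of the parts of $\mc{P}$ is invariant under $U$. It is also invariant under each $f \in E$, because $fV = \bigcup_P g_{f,P}(V \cap P)$. So it is $A$-invariant, and it separates points by Lemma~\ref{lem:minimal}(ii). Thus $H$ acts expansively.
\end{proof}

\section{The alternating full group is open and simple}\label{sec:open}

In this section $G$ is as in Theorem~\ref{thm:open}, and $U$ is a compact open subgroup of $G$. Since $G$ is not discrete, $X$ is infinite and Lemma~\ref{lem:minimal} applies.

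\subsection{Rigid stabilisers}

\begin{lem}\label{lem:rist}\
\begin{enumerate}[(i)]
\item For every non-empty clopen set $V$, the $G$-conjugates of $\rist_U(V)$ generate an open subgroup. In particular, $\rist_U(V)$ is non-trivial.
\item For every open subgroup $O \le F$ there is a finite family $\mc{F}_O$ of non-empty clopen sets, such that $\rist_U(V) \le O$ whenever the clopen set $V$ contains no member of $\mc{F}_O$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By minimality there are a partition $\mc{P}$ of $X$ and elements $g_P \in G$ with $g_PP \subseteq V$ for $P \in \mc{P}$. Put $W = \bigcap_P g_P\inv Ug_P$. Each factor $\rist_W(P)$ of the open subgroup $W^{\mc{P}}$ lies in $g_P\inv\rist_U(V)g_P$.

(ii) Each $u \in U \setminus O$ satisfies $uP \cap P = \emptyset$ for some non-empty clopen $P$, and for fixed $P$ this is an open condition on $u$. As $U \setminus O$ is compact, a finite family $\mc{F}_O$ of sets $P$ suffices. If $u \in \rist_U(V)$ and $uP \cap P = \emptyset$, then $P \subseteq V$.
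\end{proof}

\subsection{Compressibility}

The first paragraph of the next proof is a stripped-down version of an argument that goes back to Caprace--Reid--Willis \cite{CRW}.

\begin{prop}\label{prop:compress}
Every non-empty clopen set contains the range of an element of $M$ with domain $X$. Moreover, $A$ is fully compressible.
\end{prop}

\begin{proof}
Let $C$ be a compact symmetric generating set of $\ol{A}$, and fix a proper non-empty clopen set $V_0$. Since $C$ meets only finitely many right cosets of $U$, there is an open subgroup $O \le U$ that stabilises $V_0$ and satisfies $cOc\inv \le U$ for all $c \in C$. We claim that every non-empty clopen set $V$ has an $\ol{A}$-translate containing a member of $\mc{F}_O$. Suppose not, and take $1 \ne u \in \rist_U(V)$. For $a \in \ol{A}$ and $c \in C$ we then have
\[
aua\inv \in U \ \Longrightarrow\ aua\inv \in \rist_U(aV) \le O \ \Longrightarrow\ (ca)u(ca)\inv \in U.
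\]
By induction, $aua\inv \in O$ for all $a \in \ol{A}$. So $u$ stabilises every $A$-translate of $V_0$, and Lemma~\ref{lem:minimal}(ii) gives the contradiction $u = 1$.

By minimality, there is a partition $\mc{Q}$ of $X$ each of whose parts can be moved by $G$ into each of the finitely many members of $\mc{F}_O$. By the claim, each part can then be moved by $F$ into any non-empty clopen set. Such a set contains $|\mc{Q}|$ disjoint non-empty clopen subsets, and sending one part into each of them proves the first assertion.

Now let $V \ne X$ and $Z \ne \emptyset$ be clopen. If $Z \not\subseteq V$, choose $m_1,m_2 \in M$ with domain $X$ and with disjoint ranges inside $Z \setminus V$. Then $(1_V\ m_1\ m_2) \in A$ moves $V$ into $Z$. If $Z \subseteq V$, apply this twice: first move $V$ into $X \setminus V$, and then move its image into $Z$.
\end{proof}

\subsection{Openness and normal subgroups}

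We next use the infinite product trick of Anderson \cite{Anderson} and Tits \cite{Tits}. See \cite{GR2} for a more general openness criterion.

\begin{prop}\label{prop:open}
The subgroup $A$ is open in $F$.
\end{prop}

\begin{proof}
Take a proper non-empty clopen set $V$ and $g \in A$ with $gV \subsetneq V$. The sets $V_r = g^r(V \setminus gV)$ for $r \ge 0$ are non-empty and pairwise disjoint. For any open subgroup $O$, each member of $\mc{F}_O$ lies in at most one $V_r$, so $\rist_U(V_r) \le O$ for all large $r$. Taking $O = g\inv Ug$, we find $s$ such that
\[
g\,\rist_U(V_r)\,g\inv \le \rist_U(V_{r+1}) \qquad (r \ge s).
\]
Let $u \in \rist_U(V_s)$. The elements $u_r = g^rug^{-r}$ lie in $\rist_U(V_{s+r})$, and therefore tend to $1$. Hence the product $v = u_0u_1u_2\cdots$ converges in the profinite group $U$, and $gvg\inv = u\inv v$. Thus $u = [v,g]$, which lies in $A$ because $A$ is normal. So $A$ contains $\rist_U(V_s)$, and is open by Lemma~\ref{lem:rist}(i).
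\end{proof}

What remains are standard commutator arguments; compare \cite[Theorem~4.1]{Nekra} and \cite{GR2}.

\begin{proof}[Proof of Theorem~\ref{thm:open}]
Full compressibility and openness are Propositions~\ref{prop:compress} and~\ref{prop:open}.

\emph{Derived group.} Call an element of $F$ small if it is supported in a proper clopen set. Given $1 \ne f \in F$, choose a non-empty clopen $V$ with $V \cap fV = \emptyset$ and $V \cup fV \ne X$, and put $\tau = (1_V\ \ f1_V)$. Then $f = \tau(\tau f)$ is a product of two small elements. Given two small elements, full compressibility provides an $A$-conjugate of one that commutes with the other. So $F/A$ is abelian. Conversely, every $3$-cycle is a commutator by (C2), so $A = \Der(F)$.

\emph{Simplicity.} Let $R$ be a normal subgroup of $A$ containing some $g \ne 1$, and choose a non-empty clopen $V$ with $V \cap gV = \emptyset$. For $a,b \in \rist_A(V)$ we have $[a,b] = [[a,g],b] \in R$. By full compressibility, $R$ contains $\Der(\rist_A(Z))$ for every proper clopen set $Z$. By (C3), $A$ is generated by cycles of $3$-frames with proper support, and by Proposition~\ref{prop:compress} each such frame extends to a $5$-frame with proper support. As $\Alt(5)$ is perfect, (C2) gives $R = A$.

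\emph{Countable index.} The group $A = \ol{A}$ is compactly generated, so a clopen set has only countably many $A$-translates. By Lemma~\ref{lem:minimal}(ii) and compactness, the translates of one clopen set generate the Boolean algebra of all clopen sets. Hence $X$ has only countably many partitions. Let $C = C\inv \ni 1$ be a compact generating set for a subgroup $H$ as in Corollary~\ref{cor:groups}(i). Every element of $F = \Full(H)$ is bounded by one of the countably many pairs $(C^r,\mc{P})$. So $F$ is $\sigma$-compact by Lemma~\ref{lem:bounded}(ii), and its open subgroup $A$ has countable index.
\end{proof}

\section{Open questions}\label{sec:questions}

The number five entered only through the two spare indices needed in Lemma~\ref{lem:steinberg}(ii) and in Claim 3 of Theorem~\ref{thm:generators}.

\begin{que}
What is the least lower bound on the size of the orbits under which Theorem~\ref{thm:main} remains true?
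\end{que}

For matrices, the Steinberg relations also serve to define the group $K_2$. This suggests the following.

\begin{que}
Can the relations of Lemma~\ref{lem:steinberg} be completed to a natural presentation of $\Al(M)$, or of a central extension of it, on the generators $c_{ijk}(a)$?
\end{que}

\end{document}
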